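\documentclass[onecolumn]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\newcommand{\alg}{{\sf ColoEDR}\xspace}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\cost}{\mathrm{cost}_o}

\begin{document}

\title{\huge A Short Equilibrium Analysis of\\ Multi-Tenant Data Center Demand Response}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A colocation data center can meet an emergency demand response (EDR) request by running diesel generators or by paying its tenants to shed load. Chen, Ren, Ren and Wierman designed a supply function mechanism, \alg, for this choice. Their main theorem states that price-anticipating tenants have a unique equilibrium, whose allocation solves an explicit convex program, and from it they deduce that the mechanism is nearly efficient. In this paper, we give a short, self-contained proof of both results. The key step is a factorization of a tenant's marginal payoff, which shows that the equilibrium conditions are the conditions for minimizing one strictly convex function over a box. The proof uses no Lagrange multipliers and no case analysis on the number of tenants. It also removes one of the three original assumptions, halves the bound on the welfare loss, and covers voluntary EDR.
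\end{abstract}

\section{Introduction}

During a grid emergency, a data center may be asked to cut its consumption by a fixed amount $\delta$. The operator of a colocation data center does not control the servers, which belong to $N$ tenants. It must therefore buy reductions from them, or generate power on site at a unit cost $\alpha$.

\textbf{Supply function bidding with an outside option.}
In the mechanism \alg of Chen, Ren, Ren and Wierman \cite{chen}, each tenant bids one parameter of a supply function, as in Johari and Tsitsiklis \cite{jt11}. The operator then picks the cheapest mix of load shedding and diesel. The central result of \cite{chen} is Theorem~7, which concerns tenants who anticipate the effect of their bids on the price.\footnote{Statement and step numbers for \cite{chen} refer to the arXiv version.} It says that the equilibrium exists, is unique, and solves a convex program with modified costs. Theorem~11 of \cite{chen} then bounds the welfare loss by $\alpha\delta/N$.

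The original proof of the characterization has nine steps, and two difficulties account for most of its length. First, a tenant's optimality condition is quadratic in the price, so one of two roots has to be excluded. Second, the convex program has a balance constraint, whose multiplier has to be converted into a price and bids, and back again.

\textbf{Contributions of this paper.}
We avoid both difficulties by writing the price as a function of the allocation. In suitable units, the price is the total capacity that the tenants withhold. The product of the two roots then shows that the smaller one is at most half the price, whether or not the bids are in equilibrium, so it never affects the sign of a marginal payoff. The convex program, with its constraint on diesel relaxed, becomes a minimization over a box. Its optimality conditions are those of the tenants, one for one. Existence, uniqueness and the characterization follow together (Theorem~\ref{thm:main}).

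The argument does not need the lower bound on marginal costs assumed in \cite{chen}. The same formula for the marginal payoff also bounds the welfare loss by $\alpha\delta/2N$ in a few lines (Theorem~\ref{thm:loss}). Both proofs apply to voluntary EDR as well (Theorem~\ref{thm:vol}).

\section{Problem Formulation}\label{sec:model}

We use the model of \cite{chen}, with the power usage effectiveness normalized to one as it is there. Let $N\ge1$ and $\alpha,\delta>0$. Tenant $n$ incurs a cost $c_n(s_n)$ when it sheds $s_n$.

\begin{assumption}\label{asn:cost}
Every $c_n:\mathbb{R}\to\mathbb{R}$ is continuous, vanishes on $(-\infty,0]$, and is convex and strictly increasing on $[0,\infty)$.
\end{assumption}

Thus $c_n$ is convex and nondecreasing on $\mathbb{R}$. It need not be differentiable, and we write $c_n^-$ and $c_n^+$ for its left and right derivatives. With $y$ denoting diesel generation, a social optimum $(\bs^*,y^*)$ minimizes $\sum_n c_n(s_n)+\alpha y$ subject to
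\begin{equation}\label{eq:feasible}
\sum_n s_n=\delta-y,\qquad \bs\ge0,\qquad y\ge0 .
\end{equation}

\begin{assumption}\label{asn:diesel}
There is a social optimum $(\bs^*,y^*)$ with $y^*>0$.
\end{assumption}

The socially optimal price is then $p^*=\alpha$. The third assumption of \cite{chen}, that $c_n^+(0)\ge\alpha/2N$ for all $n$, will not be used.

\textbf{The mechanism.}
By bidding $b_n\ge0$, tenant $n$ offers to shed $S(b_n,p)=\delta-b_n/p$ at price $p$. As in \cite{chen}, $0/0=0$ and $x/0=+\infty$ for $x>0$. The operator minimizes its cost $\cost(p,y)=p(\delta-y)+\alpha y$ at the market clearing price:
\begin{equation}\label{eq:operator}
p(\bb,y)=\frac{\sum_n b_n}{(N-1)\delta+y},\qquad
y\in\operatorname*{arg\,min}_{0\le y'\le\delta}\ \cost\big(p(\bb,y'),y'\big).
\end{equation}
The game studied in \cite{chen} is the one in which, for all $\bb\ge0$, tenants anticipate the price given by the operator's first-order condition. The price, reductions and payoffs are
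\begin{equation}\label{eq:game}
p(\bb)=\sqrt{\frac{\alpha\sum_n b_n}{N\delta}},\qquad
s_n=S(b_n,p(\bb)),\qquad
Q_n(\bb)=p(\bb)\,s_n-c_n(s_n).
\end{equation}

\begin{definition}
A vector $\bb\ge0$ is a \emph{Nash equilibrium} if each $b_n$ maximizes $Q_n$ over $[0,\infty)$ given the other bids. A triple $(\bb,p,y)$ is a \emph{market equilibrium} if, in addition, $y$ satisfies \eqref{eq:operator} and $p=p(\bb,y)$.
\end{definition}

\section{Efficiency Analysis for Mandatory EDR}

We first characterize the equilibrium and then bound its inefficiency. The proofs are in the Appendix.

\subsection{Market Equilibrium Characterization}

The following is Theorem~7 of \cite{chen}, without its third assumption.

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{asn:cost} and~\ref{asn:diesel}, there is exactly one market equilibrium $(\bb^a,p^a,y^a)$. It has $p^a=p(\bb^a)$, and its allocation $(\bs^a,y^a)$ is the unique minimizer of
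\begin{equation}\label{eq:program}
\sum_n\hat c_n(s_n)+\frac{\alpha}{2N\delta}\big(y+(N-1)\delta\big)^2
\end{equation}
subject to \eqref{eq:feasible}, where for $s\ge0$
\begin{equation}\label{eq:chat}
\hat c_n(s)=\frac12\Big(c_n(s)+\frac{\alpha s}{2N}\Big)
+\frac12\int_0^{s}\sqrt{\Big(c_n^+(z)-\frac{\alpha}{2N}\Big)^2+2c_n^+(z)\frac{\alpha z}{N\delta}}\;dz .
\end{equation}
\end{theorem}

We begin by choosing the unit of money. Multiplying $\alpha$, the costs, the bids and the prices by a common positive constant multiplies every payoff and objective above by that constant. So we may assume
\[
\alpha=N\delta ,
\]
and we do so in the rest of this subsection and in the proofs for mandatory EDR. Now $p=p(\bb)$ satisfies $p^2=\sum_n b_n$, and summing $\delta-s_n=b_n/p$ gives
\begin{equation}\label{eq:price}
p=\sum_n(\delta-s_n)=\alpha-\sum_n s_n,\qquad b_n=(\delta-s_n)\,p .
\end{equation}
Conversely, for $\bs$ in the box $K=[0,\delta]^N$, these formulas define nonnegative bids with sum $p^2$. Hence every $\bs\in K$ is produced by exactly one bid vector.

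When $y=\delta-\sum_n s_n$ we have $y+(N-1)\delta=p$. Since $c_n(s)=\int_0^s c_n^+(z)\,dz$, the objective \eqref{eq:program} becomes
\begin{equation}\label{eq:F}
F(\bs)=\sum_n\int_0^{s_n}h\big(c_n^+(z),z\big)\,dz+\frac12\Big(\alpha-\sum_n s_n\Big)^2,
\end{equation}
where
\[
h(m,s)=\frac12\left(m+\frac\delta2+\sqrt{\Big(m-\frac\delta2\Big)^2+2ms}\,\right).
\]

The idea is easiest to see when $c_n$ is differentiable. With $m=c_n'(s_n)$, we have $\partial F/\partial s_n=h(m,s_n)-p$, while $2p^2\,\partial Q_n/\partial b_n=ps_n-(p-m)(2p-\delta+s_n)$. Part (ii) of the next lemma says that these two quantities have the same sign. Its hypothesis $p\ge\delta-s_n$ holds throughout $K$, by \eqref{eq:price}.

\begin{lem}\label{lem:sign}
Let $m\ge0$ and $0\le s\le\delta$.
\begin{enumerate}
\item[(i)] $h(m,s)\ge\max\{m,\delta/2\}$. Moreover, $h$ is nondecreasing in $m$, and strictly increasing in $s$ when $m>0$.
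\item[(ii)] If $p>0$ and $p\ge\delta-s$, then $ps-(p-m)(2p-\delta+s)$ is a positive multiple of $h(m,s)-p$.
\end{enumerate}
\end{lem}

This solves the tenants' game without any reference to the operator's constraints or to Assumption~\ref{asn:diesel}.

\begin{prop}\label{prop:nash}
Under Assumption~\ref{asn:cost}, $F$ has a unique minimizer $\bs^a$ on $K$, and the bid vector $\bb^a$ that produces it is the unique Nash equilibrium.
\end{prop}

To obtain Theorem~\ref{thm:main}, it only remains to check that $\delta-\sum_n s_n^a$ is positive and is the operator's choice of $y$.

\subsection{Bounding Efficiency Loss}

In the units above, the equilibrium price exceeds the marginal cost of tenant $n$ by at most $s_n$, and falls short of $\alpha$ by exactly $\sum_n s_n$. These two gaps give the two terms of the following bound, which we state in the original units. It implies Theorem~11 of \cite{chen}.

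\begin{theorem}\label{thm:loss}
Under Assumptions~\ref{asn:cost} and~\ref{asn:diesel},
\[
\Big(\sum_n c_n(s_n^a)+\alpha y^a\Big)-\Big(\sum_n c_n(s_n^*)+\alpha y^*\Big)
\le\frac{\alpha}{4N\delta}\Big(\sum_n (s_n^*)^2+(\delta-y^*)^2\Big)\le\frac{\alpha\delta}{2N}.
\]
\end{theorem}

The first inequality can be an equality. Take $N=\alpha=\delta=1$, and let $c_1$ have slope $1/2$ on $[0,1/2]$ and slope $2$ afterwards. Then $s_1^*=1/2$, while the payoff $s_1(1-s_1)-c_1(s_1)$ peaks at $s_1^a=1/4$. Both sides equal $1/8$.

The other comparisons with the social optimum in \cite{chen} can be read off from the same proofs.

\begin{corollary}\label{cor:operator}
Under Assumptions~\ref{asn:cost} and~\ref{asn:diesel}, we have $y^a\ge y^*$, $\frac{N-1}{N}p^*\le p^a\le p^*$, and $0\le\cost(p^*,y^*)-\cost(p^a,y^a)\le\alpha\delta/N$.
\end{corollary}

\subsection{Discussion}

Table~\ref{tab:compare} compares the guarantees. Our proof shares with \cite{chen} the concavity of the payoffs, the strict convexity of $\hat c_n$, and the plan of comparing first-order conditions. It removes the following parts of the original argument.

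\emph{Root selection.} Step~4 of \cite{chen} solves the quadratic inequalities and obtains two branches. To discard one, it shows that the equilibrium price is at least marginal cost, separately for $N=1$ and $N\ge2$, and then invokes the third assumption. Lemma~\ref{lem:sign}(ii) replaces all of this.

\emph{The multiplier.} Steps~6--8 of \cite{chen} set up a Lagrangian and translate in both directions between its multiplier and the equilibrium, checking an explicit cap on the bids along the way. On the box $K$ there is no balance constraint, so there is nothing to translate.

\emph{The comparison results.} The welfare bound in \cite{chen} is derived from estimates of $\hat c_n-c_n$ (Lemma~8) and from Corollary~10, which goes through the price-taking equilibrium. Our proof needs neither.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|}\hline
 & Assumes $c_n^+(0)\ge\alpha/2N$ & Price ratio & Operator saving & Welfare loss\\ \hline
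Chen et al.\ \cite{chen} & yes & $[\frac{N-1}{N},\,1]$ & $[0,\,\alpha\delta/N]$ & $[0,\,\alpha\delta/N]$\\ \hline
This paper & no & $[\frac{N-1}{N},\,1]$ & $[0,\,\alpha\delta/N]$ & $[0,\,\alpha\delta/2N]$\\ \hline
\end{tabular}
\caption{Guarantees for price-anticipating tenants, relative to the social optimum.}
\label{tab:compare}
\end{table}

Finally, \cite{chen} also expresses Assumption~\ref{asn:diesel} as a condition on bids, $\sum_n b_n>\alpha(N-1)\delta$. Theorems~\ref{thm:main} and~\ref{thm:loss} remain true if this condition is imposed on $\bb^a$ instead. Indeed, their proofs use the assumption only to get $y^a>0$. When $\alpha=N\delta$, the condition on bids reads $p^2>N(N-1)\delta^2$, which gives $y^a=p-(N-1)\delta>0$ directly.

\section{Efficiency Analysis for Voluntary EDR}

In voluntary EDR there is no target, and the operator earns $u>0$ per unit of reduction. Tenant $n$ has a capacity $D_n>0$ and offers $s_n=D_n-b_n/p$. Let $T=\sum_n D_n$. The operator chooses a total reduction $d\in[0,T]$ to maximize $(u-p)d$ at the clearing price $p=\sum_n b_n/(T-d)$. Tenants anticipate the price $p(\bb)=\sqrt{u\sum_n b_n/T}$ and maximize $p(\bb)s_n-c_n(s_n)$. Market equilibrium is defined as before. A social optimum $(\bs^*,d^*)$ maximizes the welfare $ud-\sum_n c_n(s_n)$ subject to
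\begin{equation}\label{eq:volfeasible}
d=\sum_n s_n,\qquad 0\le s_n\le D_n\ \text{ for all } n.
\end{equation}

\begin{theorem}\label{thm:vol}
Under Assumption~\ref{asn:cost}, voluntary EDR has exactly one market equilibrium. Its allocation is the unique maximizer of $ud-ud^2/2T-\sum_n\hat c_n(s_n)$ subject to \eqref{eq:volfeasible}, where $\hat c_n$ is given by \eqref{eq:chat} with $uD_n/2T$ in place of $\alpha/2N$ and $u/T$ in place of $\alpha/N\delta$. Its welfare loss is at most
\[
\frac{u}{4T}\Big(\sum_n(s_n^*)^2+(d^*)^2\Big)\le\frac{u\,(d^*)^2}{2T}.
\]
\end{theorem}

The characterization is Theorem~15 of \cite{chen}. The welfare bound improves Theorem~18 there, which has the additional term $u\sum_n D_n^2/2T$.

\section{Related Work}

The closest work is \cite{chen}, to which the mechanism, the modified costs \eqref{eq:chat} and the characterization are due. We know of no later simplification of its proof. Describing an equilibrium by a modified optimization problem goes back to Hajek and Gopalakrishnan \cite{hg} for proportional allocation (see also \cite{jt04}), and to Johari and Tsitsiklis \cite{jt11} for parameterized supply functions. The method has since been applied to capacity constraints \cite{xu}, power networks \cite{lin} and two-sided markets \cite{ndrio}.

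Our use of allocations in place of bids follows Johari, Mannor and Tsitsiklis \cite{jmt}. In the variables $\delta-s_n$, the rule \eqref{eq:price} is the elastic supply mechanism that they study, with a linear price. Their results do not apply directly, because a tenant's payoff has the extra term $\delta p(\bb)$. Viewing a player as choosing an aggregate, here the price, is also standard in the theory of aggregative games \cite{ch}.

The proof of Theorem~\ref{thm:loss} uses two familiar devices. Linearizing at the equilibrium appears in \cite{jt04,jmt}. The inequality $s(z-s)\le z^2/4$ underlies the geometric efficiency bounds of Correa, Schulz and Stier-Moses \cite{css}.

\section{Conclusion}

Once the price is written as withheld capacity, the marginal payoffs in \alg have the same signs as the partial derivatives of one strictly convex function on a box. This gives the equilibrium characterization of \cite{chen} under weaker assumptions, and a smaller bound on the welfare loss, for both mandatory and voluntary EDR.

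\begin{thebibliography}{10}

\bibitem{chen}
N.~Chen, X.~Ren, S.~Ren, and A.~Wierman.
Greening multi-tenant data center demand response.
arXiv:1504.07308, 2015. Journal version: \emph{Performance Evaluation}, 91:229--254, 2015.

\bibitem{ch}
R.~Cornes and R.~Hartley.
The geometry of aggregative games.
Economics Discussion Paper EDP-0514, University of Manchester, 2005.

\bibitem{css}
J.~R. Correa, A.~S. Schulz, and N.~E. Stier-Moses.
The price of anarchy of the proportional allocation mechanism revisited.
In \emph{Web and Internet Economics (WINE)}, 2013.

\bibitem{hg}
B.~Hajek and G.~Gopalakrishnan.
Do greedy autonomous systems make for a sensible Internet?
Presented at the Conference on Stochastic Networks, Stanford University, 2002.

\bibitem{jmt}
R.~Johari, S.~Mannor, and J.~N. Tsitsiklis.
Efficiency loss in a network resource allocation game: The case of elastic supply.
arXiv:cs/0506054, 2005.

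\bibitem{jt04}
R.~Johari and J.~N. Tsitsiklis.
Efficiency loss in a network resource allocation game.
\emph{Mathematics of Operations Research}, 29(3):407--435, 2004.

\bibitem{jt11}
R.~Johari and J.~N. Tsitsiklis.
Parameterized supply function bidding: Equilibrium and efficiency.
\emph{Operations Research}, 59(5):1079--1089, 2011.

\bibitem{lin}
W.~Lin and E.~Bitar.
A structural characterization of market power in electric power networks.
arXiv:1709.09302, 2017.

\bibitem{ndrio}
M.~Ndrio, K.~Alshehri, and S.~Bose.
A scalar-parameterized mechanism for two-sided markets.
arXiv:2003.01206, 2020.

\bibitem{xu}
Y.~Xu, N.~Li, and S.~H. Low.
Demand response with capacity constrained supply function bidding.
\emph{IEEE Transactions on Power Systems}, 31(2):1377--1394, 2016.

\end{thebibliography}

\appendix

\subsection{Proof of Lemma \ref{lem:sign}}

(i) The square root in $h$ is at least $|m-\delta/2|$, which gives the lower bound. It is strictly increasing in $s$ when $m>0$. With $w=m+s-\delta/2$ we have $2h=\delta-s+w+\sqrt{w^2+s(\delta-s)}$. This is nondecreasing in $w$, and so in $m$, because $s(\delta-s)\ge0$.

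(ii) As a polynomial in $p$,
\[
ps-(p-m)(2p-\delta+s)=-2p^2+(2m+\delta)p-m(\delta-s)=2(p-\ell)(h-p),
\]
where $h=h(m,s)$ is the larger root and $\ell$ is the other root. Their product is $m(\delta-s)/2$. Since $h\ge m$ and $h>0$, we get $\ell\le(\delta-s)/2\le p/2$. Hence $p-\ell>0$. \hfill$\square$

\subsection{Proof of Proposition \ref{prop:nash}}

We show that minimizing $F$ and being a Nash equilibrium are each equivalent to the following condition: $\bs\in K$ and, for every $n$, with $p$ as in \eqref{eq:price},
\begin{equation}\label{eq:foc}
h\big(c_n^-(s_n),s_n\big)\le p\ \text{ if } s_n>0,\qquad
h\big(c_n^+(s_n),s_n\big)\ge p\ \text{ if } s_n<\delta .
\end{equation}

\emph{Minimizers.} On $(0,\delta]$ the function $c_n^+$ is positive and nondecreasing, so the integrands in \eqref{eq:F} are strictly increasing by Lemma~\ref{lem:sign}(i). Thus $F$ is continuous and strictly convex on $K$, and has a unique minimizer. Since $h$ is continuous and $c_n^+$ has right and left limits $c_n^\pm$, the one-sided partial derivatives of $F$ are $h(c_n^\pm(s_n),s_n)-p$. Since $F$ is a separable function plus a differentiable one, its derivative in any feasible direction is the sum of its derivatives along the coordinate components of that direction. So \eqref{eq:foc} characterizes the minimizer.

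\emph{Equilibria.} If $\bb=0$, then $p=0$ and $s_n=\delta$, so \eqref{eq:foc} fails. Also $Q_n=-c_n(\delta)<0$, and we show next that a tenant can always earn zero. Hence only $\bb\ne0$ needs to be considered.

Fix the bids of the tenants other than $n$, with sum $\beta$. Then $p=\sqrt{\beta+b_n}$ and
\[
s_n=\delta-p+\beta/p .
\]
This is convex and decreasing in $p$, and $p$ is concave in $b_n$. So $s_n$ is convex in $b_n$, and $Q_n=\delta p-b_n-c_n(s_n)$ is concave in $b_n$. As $b_n$ grows from $0$, the reduction $s_n$ decreases continuously from $\delta$ to $-\infty$. The bid with $s_n=0$ earns zero, and all larger bids earn $ps_n<0$. We may therefore restrict tenant $n$ to the interval of bids with $s_n\in[0,\delta]$.

By concavity, a bid in this interval is optimal if and only if $\partial^+Q_n/\partial b_n\le0$ when $s_n>0$, and $\partial^-Q_n/\partial b_n\ge0$ when $s_n<\delta$. For $p>0$ we have $\partial p/\partial b_n=1/(2p)$ and $\partial s_n/\partial b_n=-(2p-\delta+s_n)/(2p^2)$. Differentiating $Q_n=ps_n-c_n(s_n)$ gives
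\begin{equation}\label{eq:marginal}
2p^2\,\frac{\partial^\pm Q_n}{\partial b_n}=ps_n-\big(p-c_n^\mp(s_n)\big)(2p-\delta+s_n).
\end{equation}
Since $p\ge\delta-s_n$ by \eqref{eq:price}, Lemma~\ref{lem:sign}(ii) turns the two optimality conditions into \eqref{eq:foc}. Finally, the minimizer of $F$ is produced by exactly one bid vector. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:main}}

Take $\bb^a$ and $\bs=\bs^a$ from Proposition~\ref{prop:nash}. Put $p=p(\bb^a)$ and $y^a=\delta-\sum_n s_n=p-(N-1)\delta$. By \eqref{eq:foc} and $h(m,s)\ge m$,
\begin{equation}\label{eq:below}
c_n^-(s_n)\le p\quad\text{if } s_n>0 .
\end{equation}
Since $y^*>0$, we have $c_n^+(s_n^*)\ge\alpha$; otherwise replacing a little diesel by load shedding from tenant $n$ would lower the social cost. If $s_n>s_n^*$ for some $n$, then
\[
\alpha\le c_n^+(s_n^*)\le c_n^-(s_n)\le p\le\alpha-s_n<\alpha ,
\]
which is impossible. Hence $0<y^*\le y^a\le\delta$, and $(\bs,y^a)$ satisfies \eqref{eq:feasible}. Every point satisfying \eqref{eq:feasible} has its reductions in $K$, and \eqref{eq:program} equals $F$ there. So $(\bs,y^a)$ is the unique minimizer of \eqref{eq:program}.

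Now consider the operator. With $t=(N-1)\delta+y'$, its cost in \eqref{eq:operator} is
\[
(\alpha-t)\frac{p^2}{t}+\alpha\big(t-(N-1)\delta\big)=\alpha\,\frac{(t-p)^2}{t}+\text{constant}.
\]
Its unique best choice is $t=p$, that is, $y'=y^a$, and the clearing price is then $p^2/t=p$. Thus the unique Nash equilibrium extends to a market equilibrium in exactly one way. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:loss}}

Keep the notation above, and let $d=\sum_n s_n$ and $d^*=\sum_n s_n^*$. If $s_n<\delta$, then $\partial^-Q_n/\partial b_n\ge0$. Since $2p-\delta+s_n\ge p>0$, formula \eqref{eq:marginal} then gives $p-c_n^+(s_n)\le s_n$. It follows that
\[
c_n(s_n)-c_n(s_n^*)+p\,(s_n^*-s_n)\le (s_n^*)^2/4 .
\]
Indeed, if $s_n^*>s_n$, convexity bounds the left side by $s_n(s_n^*-s_n)$. Otherwise the left side is at most zero, by convexity and \eqref{eq:below}. Summing over $n$ and using $\alpha=p+d$, we find that the welfare loss is
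\[
\sum_n\big(c_n(s_n)-c_n(s_n^*)\big)+\alpha(d^*-d)
\le\frac14\sum_n(s_n^*)^2+d\,(d^*-d)
\le\frac14\Big(\sum_n(s_n^*)^2+(d^*)^2\Big).
\]
Multiplying by $\alpha/N\delta$ restores the original units. The last bound in the theorem follows from $\sum_n(s_n^*)^2\le(d^*)^2\le\delta^2$. \hfill$\square$

\subsection{Proof of Corollary \ref{cor:operator}}

The proof of Theorem~\ref{thm:main} showed that $y^a\ge y^*$. We have $p^*=\alpha$ and $p^a=\alpha-d$, where $0\le d\le\delta=\alpha/N$. This gives the price bounds. The operator saves $(\alpha-p^a)d=d^2$, which lies in $[0,\alpha\delta/N]$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:vol}}

Choose the unit of money so that $u=T$. Then $p^2=\sum_n b_n$, and \eqref{eq:price} becomes $p=\sum_n(D_n-s_n)=u-d$ and $b_n=(D_n-s_n)p$. In particular, $p\ge D_n-s_n$. The proof of Proposition~\ref{prop:nash} never uses that different tenants have the same $\delta$. It therefore applies with $D_n$ in place of $\delta$ for tenant $n$, with $u$ in place of $\alpha$, and with $K=\prod_n[0,D_n]$. So there is a unique Nash equilibrium, it has $0<p\le u$, and its allocation is the unique minimizer on $K$ of
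\[
F=\sum_n\hat c_n(s_n)+\frac{(u-d)^2}{2}=\frac{u^2}{2}-\Big(ud-\frac{ud^2}{2T}-\sum_n\hat c_n(s_n)\Big).
\]
If the operator buys $T-t$, its profit is $(u-p^2/t)(u-t)=(u-p)^2-u(t-p)^2/t$. Its unique best choice is $t=p$, so it buys $d$ at price $p$. Finally, the proof of Theorem~\ref{thm:loss} applies with the same substitutions, and multiplying by $u/T$ restores the original units. \hfill$\square$

\end{document}
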